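\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}

\numberwithin{equation}{section}
\def\beginpf{\noindent {\bf Proof:} \quad}
\def\endpf{\mbox{}\hfill$\square$\par\medskip}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\HH{{\mathcal H}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Boundary derivatives in de Branges--Rovnyak spaces]{Boundary derivatives in de Branges--Rovnyak spaces: a short proof of the integral representation and of the norm convergence of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ belong to the unit ball of $H^\infty(\CC_+)$ and satisfy the Ahern--Clark condition of order $n$ at a real point $x_0$. Fricain and Mashreghi found an integral formula for $f^{(n)}(x_0)$, $f\in\HH(b)$, and proved that the kernels $k^b_{\omega,n}$ of the $n$-th derivative converge in norm when $\omega\to x_0$ radially. We give a short, self-contained proof of both theorems. On the vertical line through $x_0$, the reproducing kernel of $\HH(b)$ is, up to a smooth factor, the divided difference of a function of class $C^{2n+1}$. It follows at once that the kernels $k^b_{\omega,n}$ satisfy the Cauchy criterion, and the integral formula is obtained by passing to the limit.
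\end{abstract}

\maketitle

\section{Introduction}

We write $H^2(\CC_+)$ for the Hardy space of the upper half plane, viewed as a closed subspace of $L^2(\RR)$, and $P_+$ for the orthogonal projection onto it. The Toeplitz operator with symbol $\varphi\in L^\infty(\RR)$ is $T_\varphi f:=P_+(\varphi f)$. Each $b$ in the unit ball of $H^\infty(\CC_+)$ gives rise to a de Branges--Rovnyak space
\[
\HH(b):=(Id-T_bT_{\overline b})^{1/2}H^2(\CC_+),
\]
which carries the range norm $\|\cdot\|_b$; see \cite{dBR,sarason}. For inner $b$, this is the model space $H^2(\CC_+)\ominus bH^2(\CC_+)$.

There may be real points at which all the functions of $\HH(b)$ behave well. Let $(z_k)_k$ be the zeros of $b$ and let $\mu$ be the measure of its singular inner factor. The radial limits $f(x_0),\dots,f^{(n)}(x_0)$ exist for every $f\in\HH(b)$ exactly when
\begin{equation}\label{eq:AC}
\sum_k\frac{\im z_k}{|x_0-z_k|^{2n+2}}+\int_\RR\frac{d\mu(t)}{|x_0-t|^{2n+2}}+\int_\RR\frac{|\log|b(t)||}{|x_0-t|^{2n+2}}\,dt<+\infty.
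\end{equation}
This is due to P. Ahern and D. Clark \cite{ak70} for inner $b$, and to E. Fricain and J. Mashreghi \cite{FM1} in general.

Starting from this criterion, Fricain and Mashreghi \cite{FM2} proved two theorems under the condition \eqref{eq:AC}. The first expresses $f^{(n)}(x_0)$ as a sum of two integrals over $\RR$. Its proof produces a boundary kernel $k^b_{x_0,n}$ as a weak limit of the kernels $k^b_{\omega,n}$ of the $n$-th derivative, establishes relations between the Taylor coefficients of $b$ at $x_0$, and uses them to compute $T_{\overline b}k^b_{x_0,n}$. The second says that $k^b_{\omega,n}\to k^b_{x_0,n}$ in norm when $\omega\to x_0$ radially. Its proof expands $\|k^b_{\omega,n}\|_b^2$ in powers of $\im\omega$ and evaluates a double binomial sum by means of hypergeometric series.

Other approaches to the boundary kernels are known, all set in the disc. D. Sarason \cite[Chap. VII]{sarason} outlines a higher order theory whose hypothesis bears on a Clark measure of $b$. V. Bolotnikov and A. Kheifets \cite{BK1} prove nontangential norm convergence as soon as the norms of the kernels have a finite lower limit. To use either of these under \eqref{eq:AC}, one must first verify its hypothesis, which amounts to the sufficiency part of the criterion above. More recently, S. Luo and B. Malman \cite{LM}, extending work of Y. Duan, Y. Li and J. Mashreghi \cite{DLM}, characterized boundedness and norm convergence of the kernels in general approach regions. They treat Blaschke products and zero-free symbols separately and estimate the terms of a Leibniz expansion of the norm. These works go beyond the radial approach, which is the only one considered in \cite{FM2} and here.

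The purpose of this note is to derive both theorems of \cite{FM2} directly from \eqref{eq:AC}, without using any of the results just mentioned. We show that $F(y)=b(x_0+iy)$ extends across $y=0$ as a $C^{2n+1}$ function with $\overline{F(y)}F(-y)=1$. The reproducing kernels then satisfy
\[
\langle k^b_{x_0+iu},k^b_{x_0+iv}\rangle_b=-\frac{\overline{F(u)}}{2\pi}\int_0^1F'\bigl(\theta v-(1-\theta)u\bigr)\,d\theta .
\]
The right side is of class $C^{2n}$ near $(0,0)$, and this alone gives the norm convergence. No limit has to be evaluated, and weak convergence need not be known beforehand. The integral representation then follows by continuity.

The closest earlier argument is the proof in \cite[Section 3]{FM1} that \eqref{eq:AC} makes $\|k^b_{\omega,n}\|_b$ bounded. It uses the smoothness of the reflected function across the boundary, which goes back to Ahern and Clark \cite[Lemma 4]{ak71}, to write $k^b_{\omega,n}$ as an $(n+1)$-fold integral. We borrow that reflection, and prove what we need of it. Our contribution is to remove the singularity of the kernel \emph{before} differentiating and to keep $u$ and $v$ independent, so that convergence comes out in place of a bound. Reading convergence from inner products in this way is familiar in probability as Lo\`eve's criterion \cite{Loeve}.

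Section 2 fixes the notation and constructs $F$. The norm convergence is proved in Section 3 and the integral representation in Section 4. The last section, on which these proofs do not depend, recovers the formula of \cite{FM2} for $\|k^b_{x_0,n}\|_b$ and the relations between the derivatives of $b$ at $x_0$.

\section{Preliminaries}

Throughout, $b\not\equiv0$ lies in the unit ball of $H^\infty(\CC_+)$, $n\geq0$ is an integer and $\rho:=1-|b|^2$ on $\RR$. (The function $b\equiv0$ does not satisfy \eqref{eq:AC}.) The reproducing kernels of $H^2(\CC_+)$ and of $\HH(b)$ at $\omega\in\CC_+$ are
\[
k_\omega(z)=\frac{i}{2\pi}\,\frac1{z-\overline\omega}\qquad\text{and}\qquad k^b_\omega=\bigl(1-\overline{b(\omega)}\,b\bigr)k_\omega .
\]
As in \cite{FM2}, put
\begin{equation}\label{eq:kernels}
\begin{aligned}
k^\rho_{\omega,n}(z)&:=\frac{i\,n!}{2\pi}\sum_{p=0}^n\frac{\overline{b^{(p)}(\omega)}}{p!}\,(z-\overline\omega)^{p-n-1},\\
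k^b_{\omega,n}(z)&:=\frac{i\,n!}{2\pi}\,(z-\overline\omega)^{-n-1}-b(z)\,k^\rho_{\omega,n}(z).
\end{aligned}
\end{equation}
By Leibniz' rule, these are the $n$-th derivatives with respect to $\overline\omega$ of $\overline{b(\omega)}k_\omega$ and of $k^b_\omega$. The map $\omega\mapsto k^b_\omega$ is weakly antiholomorphic, hence antiholomorphic in norm. Thus $k^b_{\omega,n}\in\HH(b)$ and
\begin{equation}\label{eq:reproducing}
f^{(n)}(\omega)=\langle f,k^b_{\omega,n}\rangle_b,\qquad(f\in\HH(b),\ \omega\in\CC_+).
\end{equation}
The value of a function or of a derivative at $x_0\in\RR$ always means its radial limit, that is, the limit along $x_0+iy$, $y\to0^+$. When $b(x_0),\dots,b^{(n)}(x_0)$ exist, we use \eqref{eq:kernels} for $\omega=x_0$ as well.

The canonical factorization of $b$ reads
\[
b(z)=\gamma e^{i\tau z}\prod_ke^{i\alpha_k}\frac{z-z_k}{z-\overline{z_k}}\;\exp\left(\frac i\pi\int_\RR\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\sigma(t)\right),
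\]
with $|\gamma|=1$, $\tau\geq0$ and $d\sigma=d\mu+|\log|b||\,dt$. We collect the zeros and $\sigma$ into a single measure on the closed half plane,
\[
\nu:=2\sum_k(\im z_k)\,\delta_{z_k}+\frac\sigma\pi,\qquad\text{for which}\qquad\int\frac{d\nu(\zeta)}{1+|\zeta|^2}<+\infty .
\]
By considering $|\zeta-x_0|\leq1$ and $|\zeta-x_0|>1$ separately, we see that \eqref{eq:AC} is equivalent to
\begin{equation}\label{eq:moments}
\int\frac{d\nu(\zeta)}{|\zeta-x_0|^{m}}<+\infty,\qquad(2\leq m\leq2n+2).
\end{equation}
At each $z\in\CC_+$ with $b(z)\neq0$, the factorization gives
\begin{align}
\frac{b'(z)}{b(z)}&=i\left(\tau+\int\frac{d\nu(\zeta)}{(z-\zeta)(z-\overline\zeta)}\right),\label{eq:logder}\\
-\log|b(z)|&\leq\im z\left(\tau+\int\frac{d\nu(\zeta)}{|z-\zeta|^2}\right).\label{eq:modulus}
\end{align}
In \eqref{eq:modulus} there is equality for the zero-free factors, while for a Blaschke factor
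\[
\log\left|\frac{z-\overline{z_k}}{z-z_k}\right|=\frac12\log\left(1+\frac{4\im z\,\im z_k}{|z-z_k|^2}\right)\leq\frac{2\im z\,\im z_k}{|z-z_k|^2}.
\]

The next lemma, a half plane form of \cite[Lemma 4]{ak71}, is the only place where \eqref{eq:AC} is used.

\begin{Lem}\label{Lem:F}
Suppose that \eqref{eq:AC} holds at $x_0\in\RR$. Then there are $\delta>0$ and $F\in C^{2n+1}(-\delta,\delta)$ such that
\[
F(y)=b(x_0+iy),\quad(0<y<\delta),\qquad\text{and}\qquad\overline{F(y)}\,F(-y)=1,\quad(|y|<\delta).
\]
In particular, $b^{(j)}(x_0)$ exists and equals $i^{-j}F^{(j)}(0)$ for $0\leq j\leq2n+1$.
\end{Lem}

\beginpf
After a translation, $x_0=0$. Let $M:=1+\tau+\int|\zeta|^{-2}\,d\nu(\zeta)$ and $\delta:=1/(2M)$. If $\zeta$ is real or is one of the $z_k$, then $2\im\zeta\leq M|\zeta|^2$, and so
\begin{equation}\label{eq:distance}
|\zeta\pm iy|^2\geq|\zeta|^2-2|y|\im\zeta\geq\tfrac12|\zeta|^2,\qquad(|y|<\delta).
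\end{equation}
Define
\[
L(y):=\tau+\int\frac{d\nu(\zeta)}{(iy-\zeta)(iy-\overline\zeta)},\qquad(|y|<\delta).
\]
By \eqref{eq:distance}, the $j$-th derivative in $y$ of the integrand is bounded by a constant times $|\zeta|^{-j-2}$. In view of \eqref{eq:moments}, dominated convergence shows that $L$ is of class $C^{2n}$. It is also clear that $\overline{L(y)}=L(-y)$.

For $0<y<\delta$, we have $b(iy)\neq0$ by \eqref{eq:distance}, and $\frac d{dy}b(iy)=-L(y)b(iy)$ by \eqref{eq:logder}. Hence, for some constant $c$, the function $b(iy)$ agrees on $(0,\delta)$ with
\[
F(y):=c\,\exp\left(-\int_0^yL(s)\,ds\right),\qquad(|y|<\delta).
\]
This function is of class $C^{2n+1}$, and the symmetry of $L$ gives $\overline{F(y)}F(-y)=|c|^2$. Finally, \eqref{eq:modulus} and \eqref{eq:distance} yield $0\leq-\log|b(iy)|\leq2My$ on $(0,\delta)$, so that $|c|=1$.
\endpf

\section{Norm convergence of the kernels}

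We can now prove the theorem of \cite[Section 5]{FM2}. The existence of $f^{(n)}(x_0)$ and the fact that $k^b_{x_0,n}\in\HH(b)$ are part of the conclusion.

\begin{Thm}\label{thm:norm}
Let $b$ belong to the unit ball of $H^\infty(\CC_+)$, let $n\geq0$, and suppose that \eqref{eq:AC} holds at $x_0\in\RR$. Then $k^b_{x_0,n}\in\HH(b)$ and
\[
\lim_{y\to0^+}\bigl\|k^b_{x_0+iy,n}-k^b_{x_0,n}\bigr\|_b=0 .
\]
Consequently, for each $f\in\HH(b)$, the radial limit $f^{(n)}(x_0)$ exists and equals $\langle f,k^b_{x_0,n}\rangle_b$.
\end{Thm}

\beginpf
Take $F$ and $\delta$ from Lemma \ref{Lem:F} and put
\begin{equation}\label{eq:K}
K(u,v):=-\frac{\overline{F(u)}}{2\pi}\int_0^1F'\bigl(\theta v-(1-\theta)u\bigr)\,d\theta,\qquad(|u|,|v|<\delta).
\end{equation}
Since $F'$ is of class $C^{2n}$, so is $K$. Thus $G:=\partial_u^n\partial_v^nK$ is continuous on $(-\delta,\delta)^2$. For $0<u,v<\delta$, the identity $\overline{F(u)}F(-u)=1$ gives
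\[
K(u,v)=-\frac{\overline{F(u)}}{2\pi}\,\frac{F(v)-F(-u)}{u+v}=\frac{1-\overline{F(u)}F(v)}{2\pi(u+v)}=k^b_{x_0+iu}(x_0+iv).
\]
Differentiate $n$ times in each variable. The chain rule produces the factors $(-i)^n$ and $i^n$, which cancel, and by \eqref{eq:reproducing} we get
\begin{equation}\label{eq:gram}
G(u,v)=(k^b_{x_0+iu,n})^{(n)}(x_0+iv)=\langle k^b_{x_0+iu,n},k^b_{x_0+iv,n}\rangle_b .
\end{equation}
Therefore, as $u,v\to0^+$,
\[
\bigl\|k^b_{x_0+iu,n}-k^b_{x_0+iv,n}\bigr\|_b^2=G(u,u)-G(u,v)-G(v,u)+G(v,v)\longrightarrow0 .
\]
Hence $k^b_{x_0+iy,n}$ converges in $\HH(b)$ as $y\to0^+$. Its limit is also its pointwise limit on $\CC_+$, which is $k^b_{x_0,n}$ by \eqref{eq:kernels} and Lemma \ref{Lem:F}. The last assertion follows from \eqref{eq:reproducing}.
\endpf

\section{Integral representations}

Let $L^2(\rho):=L^2(\RR,\rho(t)\,dt)$, with inner product $\langle\cdot,\cdot\rangle_\rho$, and let $H^2(\rho)$ be the closed span in it of the $k_\omega$, $\omega\in\CC_+$. The formula $C_\rho q:=P_+(\rho q)$ defines a bounded operator from $L^2(\rho)$ into $H^2(\CC_+)$. The following description of the inner product of $\HH(b)$ is standard \cite[Chap. II and III]{sarason}; a proof is included for completeness.

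\begin{Lem}\label{Lem:J}
For each $f\in\HH(b)$, exactly one $Jf\in H^2(\rho)$ satisfies $T_{\overline b}f=C_\rho Jf$. The map $J$ is a linear contraction, $Jk^b_\omega=\overline{b(\omega)}k_\omega$, and
\begin{equation}\label{eq:inner}
\langle f,h\rangle_b=\langle f,h\rangle_2+\langle Jf,Jh\rangle_\rho,\qquad(f,h\in\HH(b)).
\end{equation}
\end{Lem}

\beginpf
Using $T_{\overline b}k_\omega=\overline{b(\omega)}k_\omega$ and $|b|^2=1-\rho$, we find, for $\omega,\lambda\in\CC_+$,
\[
T_{\overline b}k^b_\omega=\overline{b(\omega)}\,C_\rho k_\omega,\qquad
\langle k^b_\omega,k^b_\lambda\rangle_2=k^b_\omega(\lambda)-\overline{b(\omega)}b(\lambda)\langle k_\omega,k_\lambda\rangle_\rho .
\]
By the second identity, $k^b_\omega\mapsto\overline{b(\omega)}k_\omega$ extends by linearity and density to a contraction $J:\HH(b)\to H^2(\rho)$ satisfying \eqref{eq:inner}. By the first, $T_{\overline b}=C_\rho J$ on $\HH(b)$. Uniqueness holds because $(C_\rho q)(\omega)=\langle q,k_\omega\rangle_\rho$, so that $C_\rho$ is one-to-one on $H^2(\rho)$.
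\endpf

We come to the representation theorem \cite[Theorem 3.3]{FM2}.

\begin{Thm}\label{thm:main}
Let $b$ belong to the unit ball of $H^\infty(\CC_+)$, let $n\geq0$, and suppose that \eqref{eq:AC} holds at $x_0\in\RR$. Then $k^\rho_{x_0,n}\in H^2(\rho)$, and whenever $f\in\HH(b)$ and $g\in H^2(\rho)$ are related by $T_{\overline b}f=C_\rho g$,
\begin{equation}\label{eq:main}
f^{(n)}(x_0)=\int_\RR f(t)\,\overline{k^b_{x_0,n}(t)}\,dt+\int_\RR g(t)\rho(t)\,\overline{k^\rho_{x_0,n}(t)}\,dt .
\end{equation}
\end{Thm}

\beginpf
If $h_m\to h$ in $\HH(b)$, then $Jh_m\to Jh$ in $L^2(\rho)$. So if the functions $Jh_m$ also have a pointwise limit almost everywhere, that limit represents $Jh$. We apply this remark twice. Applied to difference quotients in $\overline\omega$, starting from $Jk^b_\omega=\overline{b(\omega)}k_\omega$, it gives by induction
\[
Jk^b_{\omega,n}=k^\rho_{\omega,n},\qquad(\omega\in\CC_+).
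\]
Now let $\omega\to x_0$ radially. Then $k^b_{\omega,n}\to k^b_{x_0,n}$ in $\HH(b)$ by Theorem \ref{thm:norm}, and $k^\rho_{\omega,n}\to k^\rho_{x_0,n}$ pointwise on $\RR\setminus\{x_0\}$. Hence $Jk^b_{x_0,n}=k^\rho_{x_0,n}$. Since $g=Jf$, Theorem \ref{thm:norm} and \eqref{eq:inner} yield
\[
f^{(n)}(x_0)=\langle f,k^b_{x_0,n}\rangle_b=\langle f,k^b_{x_0,n}\rangle_2+\langle g,k^\rho_{x_0,n}\rangle_\rho,
\]
and this is \eqref{eq:main}.
\endpf

The first half of the proof also gives \eqref{eq:main} with any $\omega\in\CC_+$ in place of $x_0$, and for this no condition on $b$ is needed.

\section{Formulas involving the derivatives of $b$}

The value of $\|k^b_{x_0,n}\|_b$, found in \cite[Proposition 5.1]{FM2}, played no part above. It can be read from \eqref{eq:K}.

\begin{Prop}
Suppose that \eqref{eq:AC} holds at $x_0\in\RR$, and write $a_p:=b^{(p)}(x_0)/p!$. Then
\[
\|k^b_{x_0,n}\|_b^2=\frac{n!^2}{2i\pi}\sum_{p=0}^n\overline{a_p}\,a_{2n+1-p}.
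\]
\end{Prop}

\beginpf
By \eqref{eq:gram} and Theorem \ref{thm:norm}, the left side is $\partial_u^n\partial_v^nK(0,0)$. The $p$-th derivative of $\overline F$ at $0$ is $(-i)^pp!\,\overline{a_p}$. The derivative $\partial_u^q\partial_v^n$ of the integral in \eqref{eq:K} takes at $(0,0)$ the value
\[
(-1)^qF^{(n+q+1)}(0)\int_0^1(1-\theta)^q\theta^n\,d\theta=(-i)^q\,i^{n+1}\,q!\,n!\,a_{n+q+1},\qquad(0\leq q\leq n).
\]
Leibniz' rule, with $p+q=n$, now gives the formula.
\endpf

\begin{remark}
Under \eqref{eq:AC}, the Taylor polynomials of order $2n+1$ of $F(y)$ and of $\overline{F(-y)}$ are $\sum a_p(iy)^p$ and $\sum\overline{a_p}(iy)^p$. The product of these two functions is $1$, so $|a_0|=1$ and
\[
\sum_{p=0}^sa_p\,\overline{a_{s-p}}=0,\qquad(1\leq s\leq2n+1).
\]
This includes the odd values of $s$ between $n+1$ and $2n$, which the final remark of \cite{FM2} leaves open. We claim no novelty for these relations: they are implicit in \cite[Lemma 4]{ak71}, and symmetries of this kind are studied for the disc in \cite{BK2}.
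\end{remark}

\end{document}
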